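# Recurrence coefficients on several intervals without the Szegő condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peherstorfer proved that, for a Szegő measure on $g+1$ intervals, a block of $2g$ consecutive recurrence coefficients converges along a subsequence if and only if $n\omega_\infty$ converges modulo 1. Here $\omega_\infty$ is the vector of harmonic measures of the intervals. We extend this theorem to the whole Nevai class, in particular to every a.e. positive weight, with $n\omega_\infty$ replaced by the integrals of the Christoffel–Darboux kernel over the bands. The number $2g$ is optimal. For weights with exponential zeros we compute the phase, with error $o(1)$, from a weighted equilibrium measure. We also prove a converse to Peherstorfer's theorem, which shows that $n\omega_\infty$ has to be replaced.

## 1. Introduction

### Setting

Let $E=E_0\cup\dots\cup E_g$, $g\ge1$, be a union of disjoint compact intervals, called bands. Put $H(z)=\prod_e(z-e)$, where $e$ runs over the endpoints. We write $\rho_F$ for the equilibrium measure of a set $F$, and $\rho=\rho_E$. Let $\omega_j(z)$ be the harmonic measure of $E_j$ in $\overline{\mathbb C}\setminus E$, extended continuously to $E$. Put
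$$\omega=(\omega_j)_{j=1}^g,\qquad [\nu]=(\nu(E_j))_{j=1}^g,\qquad \omega_\infty=\omega(\infty)=[\rho],\qquad \mathbb T^g=\mathbb R^g/\mathbb Z^g,$$
$$\eta_j(x)=\tfrac1\pi\,\partial_y\omega_j(x+i0),\qquad \Lambda_j(f)=\int_E f\eta_j\,dx,\qquad \Lambda=(\Lambda_j)_{j=1}^g .$$

Let $d\mu=w\,dx+d\mu_s$ be a compactly supported probability measure with essential support $E$, and let $X=\operatorname{supp}\mu\setminus E$. Its orthonormal polynomials satisfy
$$xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1}.$$
Let $J$ be the Jacobi matrix, $J^{(n)}=(a_{n+k},b_{n+k})_k$ its shifts, and $K_n(x,y)=\sum_{k<n}p_k(x)p_k(y)$.

Choose a point outside $X$ in each open gap. These points cut $\mathbb R$ into intervals $I_j\supset E_j$. The Szegő and Blaschke conditions on the band $E_j$ are
$$(\mathrm{Sz}_j)\quad \int_{E_j}\log w\,d\rho>-\infty,\qquad\qquad (\mathrm{Bl}_j)\quad \sum_{\xi\in X\cap I_j}\operatorname{dist}(\xi,E)^{1/2}<\infty .$$
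We write (Sz) and (Bl) when they hold for all $j$.

Let $\mathcal T$ be the isospectral torus, the set of two-sided reflectionless Jacobi matrices with spectrum $E$. Let $\mathcal A:\mathcal T\to\mathbb T^g$ be the Abel homeomorphism, normalized as in (4) below. We write $J^{(n)}\sim T_n$ if every coordinate of the difference tends to 0. The measure $\mu$ is in the *Nevai class* if $J^{(n)}\sim T_n$ for some $T_n\in\mathcal T$.

Finally, let $W_n=W(J^{(n)})$ be a block of $2g$ consecutive terms of the sequence $\dots,a_n,b_n,a_{n+1},b_{n+1},\dots$, in any fixed position relative to $n$.

### Known results

The main theorem of Peherstorfer [P] assumes that $\mu$ is absolutely continuous on $E$, that (Sz) holds, and that $X$ is finite. It gives a homeomorphism between the accumulation sets of $(W_n)$ and of $(n\omega_\infty)$ modulo 1, together with the following property.

> **(P)** Along any subsequence, $W_n$ converges if and only if $n\omega_\infty$ converges in $\mathbb T^g$.

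Peherstorfer expected (P) to hold for a wide class of measures, such as those of the Rakhmanov and Denisov theorems. The best general results known to me are these.

* Under (Sz) and (Bl), one has $J^{(n)}\sim\mathcal A^{-1}(n\omega_\infty+c)$, which gives (P). After Widom [W], this is due to Peherstorfer–Yuditskii [PY] and Christiansen–Simon–Zinchenko [CSZ2]. See [PY, C] for infinitely many gaps and [Tr] for error bounds.
* Remling [R] proved that if $w>0$ a.e. on $E$, then $\mu$ is in the Nevai class. The theorems of [DKS, Y] characterize square-summable approach to $\mathcal T$. These results allow a slow drift along $\mathcal T$ and do not identify $T_n$.
* Conditions on the coefficients in [CSZ3] give examples that are asymptotic to a single orbit although (Sz) and (Bl) both fail.
* Weighted equilibrium measures are known to govern exponential and varying weights on one interval [LL, To, DY], and varying analytic weights on several intervals [DKMVZ].

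### New results

Define
$$q_n=\Big(\int_{I_j}K_n(x,x)\,d\mu(x)\Big)_{j=1}^g .$$

**Theorem 1.** *There is a homeomorphism $\mathcal C:\mathcal T\to\mathbb T^g$, depending only on $E$ and given explicitly by (14), such that*
$$J^{(n)}\sim\mathcal C^{-1}(q_n)$$
*for every $\mu$ in the Nevai class. This includes every $\mu$ with $w>0$ a.e. on $E$, with no condition on $\mu_s$ or $X$.*

*Consequently, along any subsequence, $W_n$ converges if and only if $q_n$ converges in $\mathbb T^g$. The map $W\circ\mathcal C^{-1}$ is a homeomorphism between the two accumulation sets.*

*The length $2g$ is optimal: for every $E$, no block of $2g-1$ consecutive coefficients is injective on $\mathcal T$. If $1,\omega_1(\infty),\dots,\omega_g(\infty)$ are rationally independent, the equivalence fails for such a block for every $\mu$ in the Nevai class.*

The next theorem computes the phase directly from the weight. Let $Z\subset E$ be closed, possibly empty, and put $d(x)=\min(1,\operatorname{dist}(x,Z))$. Let $Q:E\to[0,\infty]$ be infinite on $Z$ and locally Lipschitz off $Z$. Assume that, for some $C,\alpha\ge1$ and all $\delta>0$,
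$$|\{x\in E:d(x)<\delta\}|\le C\delta^{1/\alpha},\qquad C^{-1}d^{-1/\alpha}-C\le Q\le Cd^{-\alpha},\qquad |Q'|\le Cd^{-\alpha}. \tag{1}$$
For example, $Q$ may be any finite sum $\sum c_i|x-x_i|^{-\gamma_i}$ with $x_i\in E$ and $c_i,\gamma_i>0$. Let $\nu_n$ be the positive measure of mass $n$ on $E$ that minimizes
$$\iint\log\frac1{|x-t|}\,d\nu(x)\,d\nu(t)+2\int Q\,d\nu .$$

**Theorem 2.** *Let $w=he^{-2Q}$, where $Q$ satisfies (1) and $\log h\in L^1(\rho)$. Suppose that $X$ is finite and that, in a neighbourhood of $Z$, $\log h$ is bounded and $\mu_s$ vanishes. Then*
$$J^{(n)}\sim\mathcal A^{-1}\Big([\nu_n]-\tfrac12\Lambda(\log h)-\sum_{\xi\in X}\omega(\xi)\Big).$$
*In particular, $W_n$ converges along a subsequence if and only if $[\nu_n]$ converges in $\mathbb T^g$, and the accumulation sets are homeomorphic.*

For $Z=\emptyset$ and $Q=0$ we have $[\nu_n]=n\omega_\infty$, and we recover Peherstorfer's theorem.

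**Theorem 3.** *Let $w>0$ a.e. on $E$, and suppose that $(\mathrm{Sz}_j)$ and $(\mathrm{Bl}_j)$ both hold for at least one $j$. Then any two of* (Sz), (Bl), (P) *imply the third.*

The two implications that assume (P) are new. They show that, for every $E$, (P) fails in the Rakhmanov class. The hypothesis on one band cannot be dropped, by the last statement of the following corollary.

For an endpoint $e$, let $v_e=\lim_{E\ni x\to e}|x-e|^{1/2}(\eta_j(x))_{j=1}^g$. This vector is nonzero.

**Corollary 4 (Pollaczek-type weights).** *Let $\gamma_e\ge0$ and*
$$w(x)=h(x)\exp\Big(-2\sum_e\gamma_e|x-e|^{-1/2}\Big),$$
*with $h,\mu_s,X$ as in Theorem 2 for $Z=\{e:\gamma_e>0\}$. Then, for a constant vector $c$,*
$$J^{(n)}\sim\mathcal A^{-1}(n\omega_\infty+V\log n+c),\qquad V=\sum_e\gamma_ev_e .$$
*Property* (P) *holds if and only if $V=0$. For every $E$ there are such weights that satisfy* (P) *and violate the Szegő condition on every band.*

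Sets with infinitely many gaps are not treated here. Below, $C$ and $c$ denote constants independent of $n$.

## 2. The isospectral torus

We recall standard facts; see [SY], [Te, Ch. 8] and [CSZ1]. For $T\in\mathcal T$ put $G_{kl}=\langle\mathbf e_k,(T-z)^{-1}\mathbf e_l\rangle$ and $G=G_{00}$. Then
$$G(z)=-\frac{\prod_{k=1}^g(z-y_k)}{\sqrt{H(z)}},$$
where $y_k$ lies in the closure of the $k$-th gap. The functions $M_+=-a_1G_{10}/G$ and $M_-=-a_0G_{-1,0}/G$ are $a_1^2$ and $a_0^2$ times the Weyl functions of the half-lines $k\ge1$ and $k\le-1$. They satisfy
$$-\frac1G=z-b_0+M_++M_-,\qquad M_+-M_-=\sum_k\frac{\epsilon_k\kappa_k}{y_k-z},\qquad \kappa_k=\frac{\sqrt{|H(y_k)|}}{\prod_{i\ne k}|y_k-y_i|}, \tag{2}$$
with $\epsilon_k=\pm1$. The two signs are identified when $y_k$ is an endpoint. The map $T\mapsto(y_k,\epsilon_k)_k$ is a homeomorphism onto a product of $g$ circles.

Put $N=z-b_0+M_+$. The boundary values on the interior of $E$ satisfy
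$$G=i|G|,\qquad M_-=-\overline N,\qquad \operatorname{Im}N=\frac1{2|G|}. \tag{3}$$
By the explicit formulas, $|G|$, $1/|G|$ and $|N|$ are at most $C/|H|$ on $E$, uniformly in $T$.

With $\mathbf 1=(1,\dots,1)$, the Abel map
$$\mathcal A(T)=\tfrac12\Big(\mathbf 1-\omega_\infty-\sum_k\epsilon_k\,\omega(y_k)\Big)\pmod{\mathbb Z^g} \tag{4}$$
is a homeomorphism. It turns the shift into translation by $\omega_\infty$.

We also need some properties of $\eta_j$, $0\le j\le g$. One has $2\partial_z\omega_j=P_j/\sqrt H$ for a real polynomial $P_j$. By Hopf's lemma, used in the coordinate $\sqrt{z-e}$ at an endpoint, $P_j$ has no zeros on $E$. Hence $|\eta_j|\,dx\asymp d\rho\asymp|H|^{-1/2}dx$. Moreover, $\eta_j$ is negative on $E_j$ and positive on the other bands, and $\sum_{j=0}^g\eta_j=0$.

The measure $\eta_j\,dx$ is the Riesz measure of $\omega_j$ and has mass zero. So $\Lambda(\log|\cdot-t|)=\omega(t)-\omega_\infty$. By Fubini's theorem, for a finite signed measure $\nu$ of compact support,
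$$\Lambda\Big(c+\int\log|\cdot-t|\,d\nu(t)\Big)=\int\omega\,d\nu-\nu(\mathbb C)\,\omega_\infty . \tag{5}$$

**Lemma 5.** *Every block of $2g$ consecutive coefficients is injective on $\mathcal T$. No block of $2g-1$ consecutive coefficients is.*

*Proof.* The first part is essentially Peherstorfer's argument. Since $\mathcal T$ is invariant under shifts and reflection, we may assume that the two middle terms of the block are $b_0,a_1$.

By expansion over paths, the block determines $\langle\mathbf e_0,T^k\mathbf e_0\rangle$ and $\langle\mathbf e_1,T^k\mathbf e_0\rangle$ for $k\le g$. So it determines $G$ and $GM_+$ up to $O(z^{-g-2})$. This gives the polynomial $G\sqrt H$, hence the $y_k$, and then $M_+$ up to $O(z^{-g-1})$. By (2) we know $\sum_k\epsilon_k\kappa_ky_k^i$ for $0\le i<g$. This Vandermonde system determines the numbers $\epsilon_k\kappa_k$, and so $T$.

Now take a block of length $2g-1$. Write it as $(s_{1-g},\dots,s_{g-1})$ and regard it as a function of $\theta=\mathcal A(T)$. Reflection about $b_0$ interchanges $M_+$ and $M_-$, so it reverses all the signs $\epsilon_k$. Every other reflection is this one composed with a shift. By (4), reflection about $s_0$ therefore has the form $\theta_0+\zeta\mapsto\theta_0-\zeta$.

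It follows that the continuous map
$$\mathbb R^g\ni\zeta\longmapsto\big((s_i-s_{-i})(\theta_0+\zeta)\big)_{i=1}^{g-1}\in\mathbb R^{g-1}$$
is odd. By the Borsuk–Ulam theorem it vanishes at some $\zeta$ with $|\zeta|=1/4$; for $g=1$ there is no condition. The distinct points $\theta_0\pm\zeta$ then have the same block. ∎

Since $\mathcal T$ is compact, $W$ is a homeomorphism onto its image. So if $J^{(n)}\sim T_n$, then $W_n$ and $T_n$ converge along the same subsequences, and $W$ maps one accumulation set homeomorphically onto the other.

## 3. An exact formula for the phase

Let $J^{(n)}\sim T_n\in\mathcal T$. Then $a_n$, $1/a_n$ and $b_n$ are bounded. We use approximants of Bernstein–Szegő type. Let $J_n$ be the half-line Jacobi matrix with coefficients
$$b_0,\ a_1,\ \dots,\ b_{n-1},\ a_n,\ b_0(T_n),\ a_1(T_n),\ b_1(T_n),\ \dots$$
Let $\mu_n$ be its spectral measure, $w_n$ the density of $\mu_n$, and $X_n=\operatorname{supp}\mu_n\setminus E$.

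With $G$ and $N$ belonging to $T_n$, put $u_n=p_nN-a_np_{n-1}$. The $(n,n)$ entry of $(J_n-z)^{-1}$ is $-p_n/u_n$. Its imaginary part on $E$ is $\pi p_n^2w_n$. By (3),
$$w_n=\frac{\operatorname{Im}N}{\pi|u_n|^2}=\frac1{2\pi|G||u_n|^2}. \tag{6}$$

**Lemma 6.** *The set $X_n$ is finite, and in $\mathbb T^g$*
$$\mathcal A(T_n)=n\omega_\infty-\tfrac12\Lambda(\log w_n)-\sum_{\xi\in X_n}\omega(\xi).$$

*Proof.* Let $\Pi=\prod(z-y_k)$, taken over those $y_k$ in open gaps with $\epsilon_k=1$. Normalize the Weyl solution of $J_n$ by $\psi_n=\Pi$ and $a_n\psi_{n-1}=\Pi N$. It is holomorphic and nontrivial throughout $\mathbb C\setminus E$. Its Wronskian with the polynomial solution is $\Pi u_n$. Hence the zeros of $\Pi u_n$ off $E$ are exactly the points of $X_n$. They are simple, because the Weyl function $-\psi_0/(\Pi u_n)$ has simple poles.

The function $u_n$ is rational in $z$ and $\sqrt H$, is real-symmetric, and has a pole of order $n+1$ at infinity. So $X_n$ is finite, and $\log|u_n|$ is a constant plus the potential of a finite signed measure of mass $n+1$. Off $E$, this measure is the divisor of $u_n$. Its mass on each band is a winding number of $u_n$, hence an integer. By (5), modulo $\mathbb Z^g$,
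$$\Lambda(\log|u_n|)=\sum_{\xi\in X_n}\omega(\xi)-\sum_{\epsilon_k=1}\omega(y_k)-(n+1)\omega_\infty .$$
Points $y_k$ at endpoints contribute integer vectors to this sum. Also by (5), this time exactly,
$$\Lambda(\log|G|)=\sum_k\omega(y_k)+\omega_\infty-\mathbf 1 .$$
By (6), $-\frac12\Lambda(\log w_n)=\Lambda(\log|u_n|)+\frac12\Lambda(\log|G|)$. Comparison with (4) finishes the proof. ∎

Put $R_n=|p_n|^2+|p_{n-1}|^2$ and $\ell=C(1+|\log|H||)\in L^1(\rho)$.

**Lemma 7.**

(a) *If $\deg P\le n$, then $\int_E|P|^2w_n\,dx\le\int|P|^2d\mu$.*

(b) *On $E$ we have $|\log(w_nR_n)|\le\ell$ and $|\log(w_{n+1}/w_n)|\le\ell$.*

(c) *If $w>0$ a.e. on $E$, then $\log w_n\to\log w$ in measure.*

(d) *The counting measures of $X_n$ converge vaguely on $\mathbb R\setminus E$ to that of $X$. For every interval $I\subset\mathbb R\setminus E$,*
$$\#(X_n\cap I)\le\#(X\cap I)+C,\qquad |\#(X_{n+1}\cap I)-\#(X_n\cap I)|\le C .$$

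*Proof.* (a) The polynomials $p_0,\dots,p_n$ are orthonormal for both $\mu$ and $\mu_n$.

(b) As a quadratic form in $(p_n,a_np_{n-1})$, $|u_n|^2$ has trace $1+|N|^2$ and determinant $(\operatorname{Im}N)^2$. The first bound follows from (6) and the estimates after (3). The second follows from the first, after enlarging $C$, since $R_{n+1}\asymp R_n$ on $E$ by the recurrence.

(c) We adapt an argument of Máté–Nevai–Totik [MNT]. Let $\phi\ge0$ be continuous, with compact support in the interior of $E$.

Pass to a subsequence along which $T_n\to T$. The measures $p_n^2d\mu$, $-a_np_{n-1}p_nd\mu$ and $a_n^2p_{n-1}^2d\mu$ converge weakly, because their moments do. The limits have Stieltjes transforms $G$, $M_-G$ and $a_0^2G_{-1,-1}=-M_-NG$, computed for $T$. By (3), their densities are $|G|/\pi$ times $1$, $-\operatorname{Re}N$ and $|N|^2$.

The functions $G$ and $N$ of $T_n$ converge uniformly on $\operatorname{supp}\phi$. Hence (6) gives
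$$\int\frac{\phi}{w_n}\,d\mu\longrightarrow\int\phi\cdot4|G|^2(\operatorname{Im}N)^2dx=\int\phi\,dx .$$
The limit does not depend on the subsequence. So $Y_n=w/w_n$ satisfies $\limsup\int\phi Y_n\,dx\le\int\phi\,dx$.

For continuous $\psi\ge0$, the arithmetic–geometric mean inequality gives $2Y_n^{1/2}+\psi w_n\ge3(\psi w)^{1/3}$. Since $\mu_n\to\mu$ weakly,
$$2\liminf\int\phi Y_n^{1/2}dx\ge3\int\phi\,(\psi w)^{1/3}dx-\int\phi\psi\,d\mu .$$
Let $\psi$ tend in $L^1(\mu)$ to the function that equals $1/w$ Lebesgue-a.e. on $E$ and vanishes $\mu_s$-a.e. The right side tends to $2\int\phi\,dx$. The two bounds together give $\int\phi\,(Y_n^{1/2}-1)^2dx\to0$, which proves (c).

(d) For the first assertion it suffices to show that $\|f(J_n)-f(J)\|\to0$ for $f\in C_c(\mathbb R\setminus E)$. Strong convergence is clear. So it suffices to show that $\sup_{n\ge m}\|f(J_n)1_{[m,\infty)}\|\to0$ as $m\to\infty$.

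Choose a polynomial $P$ within $\delta$ of $f$ on an interval containing all the spectra. Then $\|P(T)\|\le\delta$ for $T\in\mathcal T$. Every limit of $J_n^{(k)}$ as $n,k\to\infty$ lies in $\mathcal T$; to see this, consider separately $k-n\to\pm\infty$ and $k-n$ bounded.

Split $[m,\infty)$ into consecutive segments $B$ of length $2\deg P+1$. For large $m$ and $n\ge m$ we get $\|P(J_n)1_B\|\le2\delta$ for every $B$. Nonadjacent segments give orthogonal ranges. Hence $\|f(J_n)1_{[m,\infty)}\|\le5\delta$, as required.

For the counting bounds, cut the two bonds at the site $n$. This rank two perturbation splits $J_n$ into three parts:

* a matrix whose eigenvalues are the zeros of $p_n$;
* a scalar;
* a half-line matrix with at most $g$ eigenvalues off $E$.

So $\#(X_n\cap I)$ differs by a bounded amount from the number of zeros of $p_n$ in $I$. The zeros of $p_n$ and $p_{n+1}$ interlace, and between two zeros of $p_n$ there is a point of $\operatorname{supp}\mu$. Both bounds follow. ∎

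We shall repeatedly use the following fact, in which "u.i." means uniformly integrable with respect to $\rho$:
$$Y_n\ge0,\quad \sup_n\int_EY_n\,dx<\infty\quad\Longrightarrow\quad(\log^+Y_n)\text{ is u.i.} \tag{7}$$
Indeed, $\log^+Y_n$ is bounded in $L^3(dx)$, and the density of $\rho$ is in $L^{3/2}(dx)$.

## 4. Proof of Theorem 3

By Remling's theorem, Section 3 applies. For $0\le j\le g$ put $\tilde\omega_j=\omega_j-1_{I_j}$, and define the real numbers
$$D_{n,j}=-\tfrac12\Lambda_j(\log w_n)-\sum_{\xi\in X_n}\tilde\omega_j(\xi).$$
By Lemma 6, $\mathcal A(T_n)=n\omega_\infty+(D_{n,j})_{j=1}^g$. Also $D_{n,0}=-\sum_{j\ge1}D_{n,j}$ modulo 1.

*The integral.* By (7), $\log^+w_n$ is u.i. By Lemma 7(b),
$$\log^-w_n\le\ell+\log^+(R_nw)+\log^-w .$$
So $\log^-w_n$ is u.i. on each band $E_i$ on which $(\mathrm{Sz}_i)$ holds. Apply Lemma 7(c), with Vitali's theorem on these bands and Fatou's lemma on the others. For every $i$ we obtain
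$$\int_{E_i}\log w_n\,|\eta_j|\,dx\longrightarrow\int_{E_i}\log w\,|\eta_j|\,dx\in[-\infty,\infty).$$
By Lemma 7(b),(c) and dominated convergence, $\Lambda_j(\log(w_{n+1}/w_n))\to0$.

*The sum.* Off $E$, the function $\tilde\omega_j$ is negative on $I_j$ and positive on the other $I_i$. Near each endpoint, $|\tilde\omega_j|$ is monotone and comparable to $\operatorname{dist}(\cdot,E)^{1/2}$.

Consider the sum of $|\tilde\omega_j|$ over the points of $X_n$ within $\delta$ of an endpoint, and apply the counting bounds of Lemma 7(d) to the level sets of $|\tilde\omega_j|$. This sum is at most the corresponding sum for $X$ plus $C\sqrt\delta$. It changes by at most $C\sqrt\delta$ when $n$ increases by 1. Away from $E$ we have vague convergence. Hence
$$\sum_{X_n\cap I_i}|\tilde\omega_j|\longrightarrow\sum_{X\cap I_i}|\tilde\omega_j|\in[0,\infty], \tag{8}$$
and the increments of the left side tend to 0.

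*Conclusion.* We have shown that $D_{n+1,j}-D_{n,j}\to0$. If (Sz) and (Bl) hold, then all the $D_{n,j}$ converge, and (P) follows from Lemma 5.

Now let $j$ be the index in the hypothesis. By the signs of $\eta_j$ and $\tilde\omega_j$:

* if (Bl) holds and (Sz) fails, then $D_{n,j}\to+\infty$;
* if (Sz) holds and (Bl) fails, then $D_{n,j}\to-\infty$.

In both cases every $c\in\mathbb R/\mathbb Z$ is a limit point of $D_{n,j}$. The returns of $n\omega_\infty$ to any neighbourhood of 0 have bounded gaps, and the increments of $D_{n,j}$ tend to 0. So for each $c$ there is a subsequence along which $n\omega_\infty\to0$ and $D_{n,j}\to c$.

Interleave these subsequences for $c=0$ and $c=\frac12$. Then $n\omega_\infty$ converges and $T_n$ does not. Thus (P) fails. ∎

## 5. Proof of Theorem 2

Here $w>0$ a.e., so Section 3 applies. We use the standard properties of $\nu_n$ [ST, Ch. I]. There is a constant $c_n$ such that
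$$U_n(z)=c_n+\int\log|z-t|\,d\nu_n(t)$$
is continuous, $U_n\le Q$ on $E$, and $U_n=Q$ on $S_n=\operatorname{supp}\nu_n$. These properties characterize $\nu_n$. The maximum principle gives:

> **(M)** If $u$ is subharmonic in $\mathbb C$, $u\le n\log|z|+O(1)$ at infinity, and $u\le Q$ on $S_n$, then $u\le U_n$.

In particular $U_n\ge0$. If $I$ is an interval and $\mathsf g_I$ is its Green function with pole at infinity, then
$$U_n\le\max_IU_n+n\,\mathsf g_I. \tag{9}$$
Taking a fixed $I\subset E\setminus Z$ gives $U_n\le Cn$ on $E$.

We shall prove that
$$\log w_n+2U_n\longrightarrow\log h\quad\text{in }L^1(\rho). \tag{10}$$
By (5), $\Lambda(U_n)=[\nu_n]-n\omega_\infty$. So the theorem follows from (10), (8) and Lemma 6.

The hypotheses imply $\int_Ee^{2Q}d\mu<\infty$. Put $\varepsilon=1/(5\alpha+5)$ and $B_n=\{x\in E:d(x)<n^{-\varepsilon}\}$. By (1), $\rho(B_n)\le Cn^{-\varepsilon/(2\alpha)}$. Throughout, $n$ is large.

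**Step 1: away from $Z$.** On the convex hull of $E$ let
$$Q_n(x)=\inf_{t\in E}\big(Q(t)+n^{1/4}|x-t|\big).$$
This function has Lipschitz constant $n^{1/4}$. It satisfies $0\le Q_n\le Cn^{1/4}$, and $Q_n\le Q$ on $E$.

For $x\in E\setminus B_n$ we have $Q_n(x)=Q(x)$. Indeed, within distance $n^{-\varepsilon}/2$ of $x$ we have $|Q'|\le Cn^{\alpha\varepsilon}\le n^{1/4}$. For $t$ farther away, $n^{1/4}|x-t|\ge Cn^{\alpha\varepsilon}\ge Q(x)$.

By Jackson's theorem, some real polynomial $s_n$ of degree at most $n^{1/3}$ satisfies $s_n=Q_n+o(1)$ uniformly. Put $P_n=\sum_{k\le n^{1/3}}s_n^k/k!$. Then $\deg P_n\le n^{2/3}$. Since $|s_n|\le Cn^{1/4}$, we have $\log|P_n|=Q_n+o(1)$ uniformly on $E$.

Apply (M) to $\log|P_n|-o(1)$, and apply Lemma 7(a) to $P_n\prod_{\xi\in X}(x-\xi)$. This gives
$$\sup_{E\setminus B_n}(Q-U_n)\to0,\qquad \int_{E\setminus B_n}w_ne^{2U_n}dx\le C . \tag{11}$$
By Lemma 7(c), the convergence (10) therefore holds in measure. By Lemma 7(b), it remains to show that the two sequences
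$$\log^+(w_ne^{2U_n})\qquad\text{and}\qquad\varphi_n=\log^+(R_ne^{-2U_n})$$
are u.i.

**Step 2: regularity of $U_n$.** Let $F_n=\{x\in E:Q(x)\le U_n(x)+1\}$. This set contains $S_n$ and $E\setminus B_n$. On $F_n$ we have $Q\le Cn$, so $d\ge cn^{-\alpha}$. By (1), there is a constant $L$ such that, with $\tau=n^{-L}$,
$$|Q(t)-Q(x)|\le1\qquad(x\in F_n,\ t\in E,\ |t-x|\le n^3\tau). \tag{12}$$

For $x\in S_n$, apply (9) to an interval $I\subset E$ of length $n^3\tau$ containing $x$. For $|\zeta|\le\tau$ we have $\mathsf g_I(x+\zeta)\le Cn^{-3/2}$, so $U_n(x+\zeta)\le Q(x)+2$. Now apply (M) to $U_n(\cdot+\zeta)-2$; this translation argument is familiar from pluripotential theory. We get
$$|U_n(z+\zeta)-U_n(z)|\le2\qquad(z\in\mathbb C,\ |\zeta|\le\tau). \tag{13}$$

**Step 3: the first sequence.** We discretize $\nu_n$, as is usual in weighted approximation [To]. Let $\Theta(t)=\nu_n((-\infty,t])$, a continuous function. Then $\lfloor\Theta\rfloor$ is the counting function of $n$ points $t_k\in E$. Integration by parts gives
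$$c_n+\sum_k\log|z-t_k|-U_n(z)=\operatorname{Re}\int\frac{\Theta(t)-\lfloor\Theta(t)\rfloor}{t-z}\,dt .$$
For $z=x+i\tau$ with $x\in E$, the right side is $O(\log n)$. By (13), the polynomial $P(x)=e^{c_n}\prod_k(x+i\tau-t_k)$ satisfies $\log|P|=U_n+O(\log n)$ on $E$.

Replace $\#X$ of its linear factors by the factors $x-\xi$, $\xi\in X$. The estimate is preserved, and the new polynomial vanishes on $X$. Lemma 7(a) and $U_n\le Q$ give
$$\int_Ew_ne^{2U_n}dx\le n^C .$$
On $B_n$ we use
$$\log^+(w_ne^{2U_n})\le C\log n+\log^+(n^{-C}w_ne^{2U_n})$$
and $\rho(B_n)\log n\to0$. Off $B_n$ we use (11). By (7), the first sequence is u.i.

**Step 4: the second sequence.** Divide the bands into closed intervals with lengths in $[\tau/2,\tau]$. Let $\Sigma_n$ be the union of those that meet $F_n$. By (12) and (13), $Q\le U_n+4$ on $\Sigma_n$. Put $Y_n=1+R_nw$, so that $\int_EY_n\,dx\le C$. Then
$$\varphi_n\le8+\log Y_n+|\log h|\quad\text{a.e. on }\Sigma_n .$$
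Thus $\varphi_n1_{\Sigma_n}$ is u.i. It remains to show that $\int_{E\setminus\Sigma_n}\varphi_n\,d\rho\to0$.

Let $\beta_n$ be the balayage of $\rho|_{E\setminus\Sigma_n}$ onto $\Sigma_n$. Its mass $m_n$ is at most $\rho(B_n)$, and we may assume $m_n>0$. The function $\varphi_n$ is continuous and bounded on $\mathbb C$, and subharmonic off $\Sigma_n$. Hence
$$\int_{E\setminus\Sigma_n}\varphi_n\,d\rho\le\int\varphi_n\,d\beta_n .$$

On each small interval $I$ of $\Sigma_n$ we have $\beta_n\le\rho_{\Sigma_n}\le\rho_I$. So $\beta_n$ has a density whose $L^{3/2}(dx)$ norm is at most $n^C$. The inequalities of Jensen and Hölder give
$$\int\log Y_n\,d\beta_n\le3m_n\log\Big(\frac1{m_n}\int Y_n^{1/3}d\beta_n\Big)\le3m_n\log\frac{Cn^C}{m_n}\longrightarrow0 .$$

Finally, fix a finite union of closed intervals $E'\subset E\setminus Z$ such that $\log h$ is bounded in a neighbourhood of the closure of $E\setminus E'$. Then $\log h\in L^1(\rho_{E'})$. For large $n$ we have $E'\subset\Sigma_n$, and $B_n$ stays at a fixed positive distance from $E'$. Monotonicity of harmonic measure and Harnack's inequality in $\overline{\mathbb C}\setminus E'$ give $\beta_n|_{E'}\le Cm_n\rho_{E'}$. Therefore $\int|\log h|\,d\beta_n\le Cm_n\to0$.

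So $\int\varphi_n\,d\beta_n\to0$. This proves (10) and Theorem 2. ∎

## 6. Proof of Corollary 4

We build a field whose equilibrium measures are known, using the integral representation of Buyarov and Rakhmanov [BR]. For $t\ge t_0$, with $t_0$ large, let $E^t$ be obtained from $E$ by moving each endpoint $e$ inward by $\lambda_e/t$. The numbers $\lambda_e\ge0$ are chosen below. Let $\mathsf g_t$ be the Green function of $E^t$ with pole at infinity.

The derivative of $\mathsf g_t$ on $\mathbb R\setminus E^t$ is $r_t/\sqrt{H_t}$. Here $H_t$ is the endpoint polynomial of $E^t$, and $r_t$ is monic of degree $g$ with one zero in each open gap. The coefficients of $r_t$ and the band masses $[\rho_{E^t}]$ are analytic in the endpoints.

Hence, for $x\in E$ with $s=|x-e|<\lambda_e/t$,
$$\mathsf g_t(x)=(k_e+O(1/t))\,(\lambda_e/t-s)^{1/2},\qquad |\mathsf g_t'(x)|\le C(\lambda_e/t-s)^{-1/2},$$
where $k_e>0$ depends only on $E$. Choose $\lambda_e=2\gamma_e/(\pi k_e)$ and put $Q=\int_{t_0}^\infty\mathsf g_t\,dt$ on $E$. Since $\int_0^{\lambda/s}(\lambda/t-s)^{1/2}dt=\pi\lambda/(2\sqrt s)$, we get
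$$Q=\sum_e\gamma_e|x-e|^{-1/2}+O(1),\qquad |Q'|\le Cd^{-3/2}.$$
So (1) holds with $\alpha=2$, and the bounded error can be absorbed into $\log h$.

The function $\int_{t_0}^{t_0+n}\mathsf g_t\,dt$ is at most $Q$ on $E$, with equality on $E^{t_0+n}$. It is therefore $U_n$, and $\nu_n=\int_{t_0}^{t_0+n}\rho_{E^t}\,dt$. By analyticity, $[\rho_{E^t}]=\omega_\infty+V'/t+O(t^{-2})$ for some vector $V'$. Hence
$$[\nu_n]=n\omega_\infty+V'\log n+c+o(1).$$

To identify $V'$, note that $U_n=Q$ outside a $C/n$-neighbourhood of $Z$, and $0\le U_n\le C\sqrt n$ inside it. So
$$[\nu_n]-n\omega_\infty=\Lambda(U_n)=V\log n+O(1),$$
and $V'=V$. Theorem 2 now gives the asymptotic formula. If $V=0$, then (P) holds. If $V\ne0$, then (P) fails by the argument at the end of Section 4.

For the last statement, choose an endpoint $e_i$ of each band $E_i$. The matrix
$$\Big(\lim_{x\to e_i}|x-e_i|^{1/2}\eta_j(x)\Big)_{i,j=0}^g$$
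has positive off-diagonal entries and zero row sums. By the Perron–Frobenius theorem it has a strictly positive left null vector $(\gamma_{e_i})$. Put $\gamma_e=0$ at the other endpoints. Then $V=0$, and every $(\mathrm{Sz}_i)$ fails. ∎

## 7. Proof of Theorem 1

For $T\in\mathcal T$ let $d\sigma=\pi^{-1}|G|\,dx$ on $E$; this is the spectral measure of $\mathbf e_0$. If $y_k$ lies in an open gap, put
$$d\sigma_k=\kappa_k(x-y_k)^{-2}d\sigma .$$
This measure has mass $\kappa_kG'(y_k)=1$. If $y_k$ is an endpoint, let $\sigma_k$ be the unit mass at $y_k$. Define
$$\mathcal C(T)=\tfrac12\Big(\mathbf 1-[\sigma]-\sum_k\epsilon_k[\sigma_k]\Big)\pmod{\mathbb Z^g}. \tag{14}$$

If $y_k$ tends to an endpoint $e$, then $\kappa_k\to0$, so $\sigma_k$ tends weakly to the unit mass at $e$. Hence $\omega(y_k)-[\sigma_k]\to0$. Comparing (14) with (4), we see that $\mathcal C-\mathcal A$ lifts to a continuous function $\mathcal T\to\mathbb R^g$. So $\mathcal C\circ\mathcal A^{-1}$ has a continuous lift $\Phi:\mathbb R^g\to\mathbb R^g$ with
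$$\Phi(\theta+m)=\Phi(\theta)+m\qquad(m\in\mathbb Z^g). \tag{15}$$

**Step 1: if $J^{(n)}\to T$ along a subsequence, then $q_n\to\mathcal C(T)$ in $\mathbb T^g$.**

Fix $j$. Take a positively oriented circle $\Gamma$ around $E_j$ whose real diameter lies in $I_j$. Choose it to avoid $X$, and so that every $y_k$ in an open gap lies outside it. Only finitely many points $\xi\in X\cap I_j$ lie outside $\Gamma$. Each contributes $\mu(\{\xi\})K_n(\xi,\xi)\to1$ to $q_{n,j}$.

Let $G^J_{kl}$ be the entries of $(J-z)^{-1}$, and put
$$M_n=-a_np_{n-1}/p_n=-a_nG^J_{n-1,n}/G^J_{nn}.$$
Let $B$ be the resolvent of the upper left $n\times n$ corner of $J$. By the Schur complement formula, the corresponding corner of $(J-z)^{-1}$ is $B+a_n^2G^J_{nn}B\mathbf e_{n-1}\mathbf e_{n-1}^{\mathsf T}B$. Taking traces gives
$$\int\frac{K_n(x,x)}{x-z}\,d\mu(x)=-\frac{p_n'}{p_n}+G^J_{nn}M_n' .$$

Along the subsequence, $G^J_{nn}\to G$ and $M_n\to M_-$ uniformly near $\Gamma$, where $G$ has no zeros. In particular $p_n$ has no zeros on $\Gamma$ for large $n$. The term $p_n'/p_n$ contributes an integer to the contour integral. Therefore
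$$q_{n,j}\longrightarrow-\frac1{2\pi i}\oint_\Gamma GM_-'\,dz\pmod 1 .$$
(For periodic matrices, an integral of this type expresses the Zak phase [AT].)

By (2),
$$2GM_-'=\frac{G'}G-G-\sum_k\frac{\epsilon_k\kappa_kG}{(y_k-z)^2}.$$
The winding number of $G$ along $\Gamma$ is $r-1$, where $r$ is the number of $y_k$ at endpoints of $E_j$. So the limit equals
$$\tfrac12\Big(1-r-\sigma(E_j)-\sum_{y_k\notin E}\epsilon_k\sigma_k(E_j)\Big).$$
Modulo 1, this is the $j$-th coordinate of (14).

**Step 2: $\mathcal C$ is a homeomorphism.**

For $t\in\mathbb R^g$ let $f_t=\sum_{j=1}^gt_j1_{E_j}$. Let $\mu^t$ be the probability measure proportional to $e^{f_t}dx$ on $E$, and let $q_n(t)$ be its vector $q_n$. Fix a sequence of indices $n$ along which $n\omega_\infty\to0$. By Theorem 2 with $Q=0$, along this sequence
$$J(\mu^t)^{(n)}\to T^t:=\mathcal A^{-1}(\mathsf Lt),\qquad \mathsf Lt=-\tfrac12\Lambda(f_t).$$

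The vector $q_n(t)$ is the gradient of $\log\det\big(\int_Ex^{k+l}e^{f_t}dx\big)_{k,l<n}$. Differentiating again gives the usual variance formula for orthogonal polynomial ensembles; compare [BD]. With $K_n$ and $p_k$ belonging to $\mu^t$, it reads
$$s\cdot Dq_n(t)s=\frac12\iint(f_s(x)-f_s(y))^2K_n(x,y)^2d\mu^t(x)\,d\mu^t(y)=\sum_{k<n\le l}\Big(\int f_sp_kp_l\,d\mu^t\Big)^2. \tag{16}$$

The function $f_s$ is Lipschitz on $E$, and $\iint(x-y)^2K_n^2\,d\mu^td\mu^t=2a_n^2$ by the Christoffel–Darboux formula. So (16) is at most $C|s|^2$, and the functions $q_n(t)-q_n(0)$ are uniformly Lipschitz. By Step 1 they converge modulo $\mathbb Z^g$ to $\Phi(\mathsf Lt)-\Phi(0)$. By the Arzelà–Ascoli theorem and uniqueness of continuous lifts, they converge to this function in $\mathbb R^g$.

Integrate (16) along a segment and use Fatou's lemma:
$$s\cdot\big(\Phi(\mathsf L(t+s))-\Phi(\mathsf Lt)\big)\ge\int_0^1\sum_{k<0\le l}\big|\langle\mathbf e_k,f_s(T^{t+us})\mathbf e_l\rangle\big|^2du . \tag{17}$$

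For $s\ne0$ the integrand is strictly positive. Suppose instead that it vanished for some $T\in\mathcal T$. Then $f_s(T)$ would commute with the projection $P_+$ onto the sites $l\ge0$. It also commutes with $T$, hence with
$$P_+T(1-P_+)TP_+=a_0^2\,\mathbf e_0\mathbf e_0^{\mathsf T}.$$
So $\mathbf e_0$ would be an eigenvector of $f_s(T)$, and $f_s$ would be constant $\sigma$-a.e. This is false, since $f_s$ vanishes on $E_0$ and not on all the bands.

By (17), $\Phi\circ\mathsf L$ is injective. Hence the linear map $\mathsf L$ is invertible and $\Phi$ is injective. By (15), $\mathcal C\circ\mathcal A^{-1}$ is injective on $\mathbb T^g$. It has degree one, so it is surjective. By compactness, $\mathcal C$ is a homeomorphism.

**Step 3: conclusion.**

Let $J^{(n)}\sim T_n$. Step 1 and compactness give $q_n-\mathcal C(T_n)\to0$ in $\mathbb T^g$. Since $\mathcal C^{-1}$ is uniformly continuous, $J^{(n)}\sim\mathcal C^{-1}(q_n)$. The statements about $W_n$, and the non-injectivity of shorter blocks, follow from Lemma 5.

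Finally, suppose that $1,\omega_1(\infty),\dots,\omega_g(\infty)$ are rationally independent. The limit set of $J^{(n)}$ is nonempty, closed and shift-invariant, so it is all of $\mathcal T$ by Kronecker's theorem. Take two distinct points of $\mathcal T$ with the same block of length $2g-1$, and interleave subsequences converging to them. The block converges, while $q_n$ does not converge in $\mathbb T^g$. ∎
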